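\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\al}{\alpha}
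\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\LRA}{\Longrightarrow}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}

\title[BMD principle for almost additive functionals]{Breuer-Major-Donsker principle for almost additive functionals and products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F17, 60G15, 60G42, 60B20.}
\keywords{Breuer-Major theorem; long memory; almost additive functionals; martingale approximation; Lyapunov exponent; hypercontractivity.}

\begin{document}
\baselineskip=14pt

\begin{abstract}
We extend the limit theorems of Breuer-Major, Dobrushin-Major and Taqqu from sums $\sum\varphi(G_k)$ to functionals that are only approximately additive. Let the Gaussian sequence have a spectral density comparable to that of a fractional Gaussian noise, of any Hurst index. We prove that every square-integrable functional with a dyadically summable additivity defect and negligible jumps equals {\it finitely many Hermite sums plus a stationary martingale}, up to a uniform error $o(\sqrt n)$. No regularity and no higher moments are needed. The Hermite rank is replaced by the order to which the limiting mean responds to a constant shift of the sequence.

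As an application, we obtain functional central and non-central limit theorems for strongly irreducible and proximal matrix products $A(G_n)\cdots A(G_1)$ driven by a long-memory sequence, for an arbitrary Borel map $A$ with a finite second logarithmic moment. The limit is a non-degenerate Brownian motion or a Hermite process, according to the derivatives of the Lyapunov exponent. The main tool is a maximal inequality for functions of blocks whose constant does not depend on the block length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fluctuations of a nonlinear function of a stationary Gaussian sequence are governed by one integer, its Hermite rank. When the rank is small compared with the memory, Dobrushin and Major \cite{DM79} and Taqqu \cite{Taq79} found Hermite processes in the limit. When it is large, Breuer and Major \cite{BM83} found Brownian motion. To state the latter result, let $\mathbf G=(G_k)_{k\in\Z}$ be a centered stationary Gaussian sequence with covariance $\rho$ and $\rho(0)=1$. Let $H_q$ be the monic Hermite polynomials, and let $W$ be a standard Brownian motion.

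\begin{theorem}[\textsf{Breuer-Major-Donsker (BMD) principle} \cite{BM83,MZ26,BH26}]\label{thm_known}
Let $r\ge1$ and $\varphi=\sum_{q\ge r}c_qH_q$ with $\E[\varphi(G_0)^2]<\infty$. If $\rho\in\ell^r(\Z)$, then $n^{-1/2}\sum_{k\le nt}\varphi(G_k)$ converges in law in $\mathbf D([0,1])$ to a multiple of $W$.
\end{theorem}

The finite-dimensional convergence is from \cite{BM83}. Nourdin and Nualart \cite{NN20} proved tightness when $\varphi$ has a moment of order $p>2$. Mansanarez, Poly and Zheng \cite{MPZ26} reached finite variance when $\mathbf G$, or one of its decimations, is non-deterministic. The general case was then settled by Milesis and Zheng \cite{MZ26} and by Ben Hariz \cite{BH26}.

Many quantities attached to a random sequence are not sums of this form. Examples are the log-norm of a product of matrices, the eigenvalue count of a random Schr\"odinger operator, and the free energy of a disordered chain. They are additive only up to a defect, and they come with no Hermite rank. For {\it independent} inputs, Mathieu and Sisto \cite{MS20} proved that a defect bounded in $L^2$ implies the central limit theorem (CLT). For matrix products with independent factors, the CLT is due to Le Page \cite{LP82} and, under a second moment, to Benoist and Quint \cite{BQ16}. For Gaussian inputs with long memory, the general results known to us concern sums, either of functions of finitely many coordinates \cite{Arc94} or of functionals whose spectral kernels are under control \cite{CS89}. Our goal is to prove that the whole central and non-central theory holds for almost additive functionals, under finite variance.

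\subsection{Main results: \textsf{BMD principle for almost additive functionals}}
Throughout, $\mathbf G$ has a spectral density $\fm$ on $\T=[-\pi,\pi)$, so that $\rho(k)=\frac1{2\pi}\int_\T e^{ik\theta}\fm(\theta)d\theta$. We assume that, for some $\al\in(0,2)$,
\begin{equation}\label{A}
C^{-1}|\theta|^{\al-1}\le \fm(\theta)\le C|\theta|^{\al-1}\ \text{ a.e.},\qquad\text{and $\rho\in\ell^1(\Z)$ if $\al=1$}.
\end{equation}
Fractional Gaussian noise with Hurst index $H\in(0,1)$ satisfies \eqref{A} with $\al=2-2H$. So do the stationary invertible FARIMA sequences. Put
\[
d=\lfloor 1/\al\rfloor+1\ \text{ if }\al<1,\qquad d=1\ \text{ if }\al\ge1 .
\]
For fractional Gaussian noise, $d$ is the least integer with $\rho\in\ell^d(\Z)$. We call $\al$ {\it critical} if $1/\al\in\{2,3,\dots\}$. Let $\F_k=\s\{G_j:j\le k\}$, and let $T$ be the shift, $G_k\circ T=G_{k+1}$.

We consider families of square-integrable random variables
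\[
Q(m,n)=\Phi_{n-m}(G_{m+1},\dots,G_n),\quad m<n,\qquad Q(m,m)=0,
\]
where the $\Phi_n:\R^n\to\R$ are Borel. The {\bf defect} of $Q$ and its size at scale $L$ are
\begin{gather*}
\Psi(l,m,n)=Q(l,n)-Q(l,m)-Q(m,n),\qquad l\le m\le n,\\
\dl(L)=\sup\big\{\|\Psi(l,m,n)\|_2:\ \min(m-l,n-m)\le L\big\}.
\end{gather*}

\begin{definition}\rm
Put $\eps_j=2^{-j/2}\dl(2^j)$. We say that $Q$ is {\bf almost additive} if
\begin{equation}\label{D}
\sum_{j\ge0}\eps_j<\infty\qquad\Big(\text{for critical $\al$: }\ \sum_{j\ge0}(j+1)^{3/2}\eps_j<\infty\Big)
\end{equation}
and if its jumps are negligible, in the sense that
\begin{equation}\label{J}
\Big\|\max_{1\le m\le n}\big(|Q(0,m)-Q(0,m-1)|+|Q(0,m)-Q(1,m)|\big)\Big\|_2=o(\sqrt n).
\end{equation}
\end{definition}

Condition \eqref{D} holds, for instance, if $\dl(L)=O(L^{\beta})$ for some $\beta<1/2$.

For a square-integrable $F=\Phi(G_k:k\in I)$ with $I$ finite, define the {\bf response coefficients}
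\begin{equation}\label{def_a}
a_q(F)=\frac1{q!}\frac{d^q}{dt^q}\Big|_{t=0}\E\big[\Phi(G_k+t:k\in I)\big],\qquad q\ge0.
\end{equation}
For $F=\varphi(G_0)$, these are the Hermite coefficients of $\varphi$. The following is our first main result. It is proved in Section \ref{SEC_33}.

\begin{theorem}[\textsf{Hermite-martingale decomposition}]\label{thm_main}
Assume \eqref{A} and let $Q$ be almost additive. Then the limits
\[
c_q=\lim_{j\to\infty}2^{-j}a_q\big(Q(0,2^j)\big),\qquad 0\le q<d,
\]
exist, and there is $\xi\in L^2(\F_0)$ with $\E[\xi\mid\F_{-1}]=0$ such that
\begin{equation}\label{dec}
\bigg\|\max_{m\le n}\Big|Q(0,m)-c_0m-\sum_{q=1}^{d-1}c_q\sum_{k=1}^mH_q(G_k)-\sum_{k=1}^m\xi\circ T^k\Big|\bigg\|_2=o(\sqrt n).
\end{equation}
\end{theorem}

Thus all the long memory of $Q$ is carried by the $d-1$ numbers $c_1,\dots,c_{d-1}$. The rest is a martingale in the natural filtration. These numbers are Taylor coefficients of the limiting mean. To state this, let $Q^t$ be obtained from $Q$ by replacing each $G_k$ with $G_k+t$.

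\begin{proposition}[\textsf{Response formula}]\label{prop_resp}
In Theorem \ref{thm_main}, suppose that the defects of $Q^t$, for $t$ in an open interval $\cT\ni0$, have size at most $\bar\dl(L)$, where $\bar\dl$ satisfies \eqref{D}. Then $\lambda(t)=\lim_j2^{-j}\E[Q^t(0,2^j)]$ exists and is of class $C^{d-1}$ on $\cT$, and
\[
c_q=\lambda^{(q)}(0)/q!,\qquad 0\le q<d.
\]
If $\bar\dl$ is bounded, then $\lambda\in C^q(\cT)$ for every integer $q<2/\al$.
\end{proposition}

\begin{corollary}[\textsf{Limit theorems}]\label{cor_lim}
In Theorem \ref{thm_main}, put $\s=\|\xi\|_2$ and $X_n(t)=Q(0,\lfloor nt\rfloor)-c_0nt$. The following convergences hold in law in $\mathbf D([0,1])$.

\smallskip\noi
{\rm(i)} If $c_q=0$ for all $1\le q<d$, then $n^{-1/2}X_n\LRA\s W$.

\smallskip\noi
Otherwise, let $r\geq 1$ be the least index with $c_r\ne0$, and assume $\rho(k)\sim\kappa k^{-\al}$ with $\kappa>0$.

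\smallskip\noi
{\rm(ii)} If $r\al=1$, then $(n\log n)^{-1/2}X_n\LRA c_r\sqrt{2\,r!\,\kappa^r}\,W$.

\smallskip\noi
{\rm(iii)} If $r\al<1$, then
\[
n^{r\al/2-1}X_n\LRA c_r\Big(\frac{2\,r!\,\kappa^r}{(1-r\al)(2-r\al)}\Big)^{1/2}\mathcal Z_r,
\]
where $\mathcal Z_r$ is the standard Hermite process of order $r$ and index $1-r\al/2$.
\end{corollary}

Theorem \ref{thm_main} also covers sums of observables with infinite memory.

\begin{corollary}[\textsf{Infinite memory}]\label{cor_inf}
Assume \eqref{A}. Let $F\in L^2(\s\{\mathbf G\})$ and $F^{(j)}=\E[F\mid G_k,|k|\le2^j]$. Suppose that \eqref{D} holds with $2^{j/2}\|F-F^{(j)}\|_2$ in place of $\eps_j$. Then \eqref{dec} and Corollary \ref{cor_lim} hold with $\sum_{k=1}^mF\circ T^k$ in place of $Q(0,m)$, and $c_q=\lim_ja_q(F^{(j)})$.
\end{corollary}

Let us describe the proof of Theorem \ref{thm_main}. We write $Q$ as a sum, over dyadic scales, of sums of defects. At each scale we subtract the response coefficients of order less than $d$. What remains behaves like a sum of orthogonal terms, uniformly in the scale (Lemma \ref{lem_bessel}). To control maxima with second moments only, we apply the predictable-martingale decomposition of \cite{MPZ26} to whole blocks. There, one-step non-determinism makes the predictable part smoother. Here we need a version of non-determinism that holds at all scales, namely a positive angle between the past and the future.

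\subsection{Application to products of random matrices}
Fix $D\ge2$. For $g\in GL_D(\R)$, let $\|g\|$ be the operator norm and put $\ell(g)=\log\max(\|g\|,\|g^{-1}\|)$. A semigroup of matrices is {\it strongly irreducible} if it preserves no finite union of nonzero proper subspaces. It is {\it proximal} if one of its elements has a unique eigenvalue of maximal modulus, and this eigenvalue is simple. Our second main result is proved in Section \ref{SEC_35}.

\begin{theorem}[\textsf{Non-commutative BMD principle}]\label{thm_mat}
Assume \eqref{A} with $\al\le1$. Let $A:\R\to GL_D(\R)$ be Borel, with $\E[\ell(A(G_0))^2]<\infty$. Suppose that the support of the law of $A(G_0)$ generates a strongly irreducible and proximal semigroup. Put
\[
Q(m,n)=\log\|A(G_n)\cdots A(G_{m+1})\|,\qquad \lambda(t)=\lim_{n\to\infty}\tfrac1n\E[Q^t(0,n)].
\]
Then $Q$ is almost additive, and the Lyapunov exponent $\lambda$ belongs to $C^q(\R)$ for every integer $q<2/\al$. The decomposition \eqref{dec} and Corollary \ref{cor_lim} hold with
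\[
c_q=\lambda^{(q)}(0)/q!\qquad\text{and}\qquad \s>0 .
\]
\end{theorem}

Every probability measure on $GL_D(\R)$ is the law of some $A(G_0)$. Hence the case $\fm\equiv1$ contains the CLT of \cite{BQ16} for the norm, in the proximal case.

\begin{example}[\textsf{Anderson model with fractional potential}]\rm
Let $\mathbf G$ be fractional Gaussian noise with $H>1/2$. For an energy $E\in\R$, take
\[
A(x)=\begin{pmatrix}E-x&-1\\1&0\end{pmatrix}.
\]
The range of $A$ contains a hyperbolic matrix and a conjugate of an irrational rotation, so Theorem \ref{thm_mat} applies. Here $\lambda(t)=\Lambda(E-t)$, where $\Lambda$ is the Lyapunov exponent as a function of the energy.

If $\Lambda'(E)\ne0$, the log-norm of the transfer matrix fluctuates at scale $n^H$, and the limit is a fractional Brownian motion. Since $\Lambda$ is even, $\Lambda'(0)=0$. At $E=0$ the limit is therefore a non-degenerate Brownian motion, at scale $\sqrt n$, for all $H<3/4$. For $H>3/4$ it is a Rosenblatt process if $\Lambda''(0)\ne0$.

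The eigenvalue count is also covered. For any Borel $\varphi$, let $Q(m,n)$ be the number of eigenvalues below $E$ of the Jacobi matrix with diagonal $\varphi(G_{m+1}),\dots,\varphi(G_n)$ and off-diagonal entries $1$. Removing one bond is a perturbation of rank two, so $|\Psi|\le2$. Theorem \ref{thm_main} and Proposition \ref{prop_resp} then apply for all $H\in(0,1)$.
\end{example}

\begin{remark}\rm
(i) Condition \eqref{J} is necessary for \eqref{dec}. The summability of $\eps_j$ cannot be relaxed to $\eps_j=O(1/j)$; see Example \ref{ex_sharp}. We do not claim that the weight $(j+1)^{3/2}$ for critical $\al$ is optimal.

\smallskip\noi
(ii) Assumption \eqref{A} is more restrictive than $\rho\in\ell^r(\Z)$, so Theorem \ref{thm_main} does not contain Theorem \ref{thm_known}. For sums $\sum\varphi(G_k)$, an expansion into Hermite sums and a Brownian remainder appears in \cite{BH26}. We do not treat matrix products when $\al>1$.

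\smallskip\noi
(iii) Several ideas come from earlier work. The dyadic decomposition into defects is used in \cite{MS20} for independent inputs, and \eqref{D} is an analogue of the condition of Maxwell and Woodroofe \cite{MW00}. Ranks defined through derivatives of a shifted mean go back to Ho and Hsing \cite{HH97}. McAuley and Muirhead \cite{MM25} used such derivatives for cluster counts of the Gaussian free field. Section \ref{SEC_32} adapts the martingale approximation of Gordin \cite{Gor69} and Heyde \cite{Hey75} to a fixed chaos.

\smallskip\noi
(iv) In Section \ref{SEC_35}, we insert independent contracting factors between arbitrary matrices. This device is due to Gou\"ezel \cite{Gou22} for hyperbolic spaces. P\'eneau \cite{Pen24,Pen26} developed it for independent matrices, together with a gain of moments for the cancellations. A counting argument replaces their pivoting construction here.
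\end{remark}

\noi
{\bf $\bullet$ Organization of the paper.}
Section \ref{SEC_21} recalls the Wiener chaos expansion and expresses the response coefficients through it. Section \ref{SEC_22} derives three consequences of \eqref{A} from weighted norm inequalities. Section \ref{SEC3} contains the proofs of the results stated above.

\section{Preliminaries}\label{SEC2}

\noi
$\bullet$ {\bf Notations.}
Intervals $(m,n]$ are intervals of integers. The constants $C,c>0$ may change from line to line. They depend on the law of $\mathbf G$, but never on a block length. We put
\[
S_m(F)=\sum_{k=1}^mF\circ T^k,\qquad \Theta_q(I)=\sum_{k\in I}H_q(G_k),
\]
so that $\Theta_0(I)=|I|$. For a sequence of random variables $X=(X_m)_{m\ge1}$, define the seminorm
\[
\|X\|_*=\limsup_{n\to\infty}n^{-1/2}\big\|\max_{m\le n}|X_m|\big\|_2 .
\]
If $F\in L^2$, a truncation shows that $\|(F\circ T^m)_m\|_*=0$. We often use the bound $\|\max_{b\le N}|X_b|\|_p\le N^{1/p}\max_b\|X_b\|_p$. Together with the binary expansion of $m$, it gives
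\begin{equation}\label{chain}
\Big\|\max_{m\le n}\Big|\sum_{b=1}^mX_b\Big|\Big\|_p\le\sum_{j:\,2^j\le n}(n2^{-j})^{1/p}\sup_{k}\Big\|\sum_{b=k+1}^{k+2^j}X_b\Big\|_p .
\end{equation}
In particular, let $p>2$, and suppose that every sum of $N$ consecutive $X_b$ has $L^p$ norm at most $\beta\sqrt N$. Then the left side of \eqref{chain} is at most $C_p\beta\sqrt n$.

\subsection{Basic Gaussian analysis}\label{SEC_21}
We identify the complexified Gaussian space of $\mathbf G$ with $\fH=L^2(\T,\fm\,d\theta/2\pi)$, so that $G_k$ corresponds to $e_k(\theta)=e^{ik\theta}$. Let $\fH_I$ be the closed span of $\{e_k:k\in I\}$, and let $\pi_k$ be the orthogonal projection onto $\fH_{(-\infty,k]}$.

Every square-integrable function of $(G_k)_{k\in I}$ has a chaos expansion
\[
F=\sum_{q\ge0}\bI_q(u_q),\qquad u_q\in\fH_I^{\otimes q}\text{ symmetric}.
\]
If $I$ is finite, $u_q$ is a trigonometric polynomial on $\T^q$. The shift $T$ multiplies $u_q$ by $e^{i\Sigma\theta}$, where $\Sigma\theta=\theta_1+\dots+\theta_q$. We have $\|\bI_q(u)\|_2\le\sqrt{q!}\,\|u\|$, with equality for symmetric $u$, and $\E[\bI_q(u)\mid\F_k]=\bI_q(\pi_k^{\otimes q}u)$. See \cite[Chapter 2]{NP12}.

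We use Nelson's hypercontractivity in two forms. First,
\begin{equation}\label{hyp1}
\|\bI_q(u)\|_p\le(p-1)^{q/2}\|\bI_q(u)\|_2,\qquad p\ge2 .
\end{equation}
Second, if $X,Y$ are jointly Gaussian standard variables with $|\E[XY]|\le\varrho$, then
\begin{equation}\label{hyp2}
\E|\phi(X)\psi(Y)|\le\|\phi(X)\|_{1+\varrho}\|\psi(Y)\|_{1+\varrho}.
\end{equation}

\begin{lemma}\label{lem_a}
Let $I$ be finite and $F=\Phi(G_k:k\in I)=\sum_q\bI_q(u_q)\in L^2$. Then the expectation in \eqref{def_a} is an entire function of $t$, and $a_q(F)=u_q(0)$.
\end{lemma}

\begin{proof}
The vector $(G_k)_{k\in I}$ is non-degenerate. So there is $\eta\in\fH_I$ with $\langle e_k,\eta\rangle=1$ for all $k\in I$. By the Cameron-Martin formula, the expectation in \eqref{def_a} equals
\[
\E\big[Fe^{t\bI_1(\eta)-t^2\|\eta\|^2/2}\big]=\sum_qt^q\langle u_q,\eta^{\otimes q}\rangle .
\]
Finally, $\langle u,\eta^{\otimes q}\rangle=u(0)$ on $\fH_I^{\otimes q}$, because both sides equal $1$ on each $e_{k_1}\otimes\dots\otimes e_{k_q}$.
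\end{proof}

We call such an $F$ {\bf neutral} if $a_q(F)=0$ for all $0\le q<d$. This notion replaces ``Hermite rank at least $d$''. The low-order chaoses of a neutral $F$ need not vanish. Only their kernels at frequency zero do.

\subsection{Basic weighted estimates}\label{SEC_22}
Put $w(\theta)=|\theta|^{\al-1}$ on $\T$, and write $w$ also for the product measure $\prod_iw(\theta_i)d\theta_i$ on $\T^q$. Since $0<\al<2$, the weight $w$ is in the Muckenhoupt class $A_2$. Hence the Hardy-Littlewood maximal operator \cite{Muc72} and the Riesz projection \cite{HMW73} are bounded on $L^2(\T,w)$.

For an integer $L\ge1$, split $\T$ into the $L$ arcs $\frac{2\pi l}L+[-\frac\pi L,\frac\pi L)$. A {\it cube} is a product of $q$ such arcs, and $B_0$ denotes the cube containing $0$. Note that $w(B_0)\asymp L^{-q\al}$. For a trigonometric polynomial $u$ with values in a Hilbert space, put
\[
N_B(u)=\sup_{B}\big(|u|+L^{-1}|\nabla u|\big).
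\]

\begin{lemma}\label{lem_samp}
If $u$ has its frequencies in $[-L,L]^q$, then $\sum_Bw(B)N_B(u)^2\le C_q\int|u|^2dw$.
\end{lemma}

\begin{proof}
We have $u=u*V^{\otimes q}$, where $V$ is the de la Vall\'ee Poussin kernel of order $L$. It satisfies $|V(\theta)|+L^{-1}|V'(\theta)|\le CL(1+L|\theta|)^{-2}$. Therefore
\[
N_B(u)\le C_q\inf_BM_1\cdots M_q|u|,
\]
where $M_i$ is the maximal operator in the $i$-th variable. Square, integrate over $B$, sum over $B$, and use the boundedness of each $M_i$.
\end{proof}

Put $\omega_j=\sqrt{j+1}$ if $\al$ is critical, and $\omega_j=1$ otherwise.

\begin{lemma}\label{lem_three}
{\rm(i)} If $F$ is a square-integrable function of $L$ consecutive coordinates, then $|a_q(F)|\le C_qL^{q\al/2}\|F\|_2$ for all $q\ge0$.

\noi{\rm(ii)} There is $\vartheta\in(0,1)$ such that $\|\pi_ku\|\le\vartheta\|u\|$ for all $k$ and all $u\in\fH_{(k,\infty)}$.

\noi{\rm(iii)} For $0\le q<d$, we have $\|\Theta_q((0,2^j])\|_2\le C\omega_j2^{j(1-q\al/2)}$.
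\end{lemma}

\begin{proof}
For (i), use Lemma \ref{lem_a} and keep only the cube $B_0$ in Lemma \ref{lem_samp}.

For (ii), the Riesz projection is bounded on $\fH$. So $\|u\|^2\le C\|u-\pi_ku\|^2=C(\|u\|^2-\|\pi_ku\|^2)$.

For (iii), the square of the norm equals $q!\,\|\sum_ke_k^{\otimes q}\|^2$, which is increasing in $\fm$. By \eqref{A}, we may thus assume that $\mathbf G$ is fractional Gaussian noise. Then $|\rho(k)|\le C(1+|k|)^{-\al}$, and the bound follows from $q\al\le1$.
\end{proof}

\section{Proofs of main results}\label{SEC3}

Section \ref{SEC_31} proves the maximal inequality for neutral functions of blocks. Section \ref{SEC_32} approximates their sums by martingales. These two results give Theorem \ref{thm_main} in Section \ref{SEC_33}. Its consequences and a counterexample are in Section \ref{SEC_34}, and matrix products are treated in Section \ref{SEC_35}.

\subsection{A maximal inequality uniform in the scale}\label{SEC_31}
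Fix $L\ge1$ and put $I_b=(bL,(b+1)L]$.

\begin{lemma}\label{lem_bessel}
Let $1\le q\le d$, let $\mathfrak K$ be a Hilbert space, and let $u_b\in\fH_{I_b}^{\otimes q}\otimes\mathfrak K$ for finitely many $b$. If $q<d$, assume that $u_b(0)=0$ for all $b$. Then
\[
\Big\|\sum_bu_b\Big\|^2\le C\sum_b\|u_b\|^2,
\]
where $C$ depends neither on $L$ nor on $\mathfrak K$.
\end{lemma}

\begin{proof}
Write $u_b(\theta)=e^{ibL\Sigma\theta}v_b(\theta)$, where $v_b$ has its frequencies in $(0,L]^q$. For $s\in\T$, put $U_s(\theta)=\sum_be^{ibs}v_b(\theta)$. Then $\sum_bu_b(\theta)=U_{L\Sigma\theta}(\theta)$. We claim that, for every cube $B$,
\begin{equation}\label{cube}
\int_B|U_{L\Sigma\theta}(\theta)|^2\,dw(\theta)\le Cw(B)\int_\T N_B(U_s)^2\,ds .
\end{equation}
The lemma follows by summing \eqref{cube} over $B$, applying Lemma \ref{lem_samp} to each $U_s$, and using Parseval's identity in $s$ and \eqref{A}.

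To prove \eqref{cube}, let $\theta$ have the law $\ind_Bw/w(B)$. The variables $L\theta_i$, taken modulo $2\pi$, are independent. If the $i$-th arc of $B$ does not contain $0$, then $w$ varies by a bounded factor on it, so the density of $L\theta_i$ is at most $C$. Otherwise this density is $c|s|^{\al-1}$. The density of $L\Sigma\theta$ is the convolution of these $q$ densities, and \eqref{cube} holds whenever this convolution is at most $C$.

This is the case if $B\ne B_0$ or if $\al\ge1$, since then one factor is bounded. It is also the case if $\al<1$ and $q=d$. Indeed, $d\al>1$ means that $|s|^{\al-1}\in L^{d/(d-1)}(\T)$, and Young's inequality applies.

It remains to treat $B=B_0$ with $q<d$. Now $U_s(0)=0$, so on $B_0$ we have
\[
|U_s(\theta)|^2\le N_{B_0}(U_s)^2\sum_i(L\theta_i)^2 .
\]
In the $i$-th term, the $i$-th factor of the convolution becomes the bounded function $c|s|^{\al+1}$. This proves \eqref{cube}.
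\end{proof}

\begin{proposition}\label{prop_max}
Let $F_b$ be a neutral function of $(G_k)_{k\in I_b}$ with $\|F_b\|_2\le\beta$, for $b\ge0$. Then
\[
\Big\|\max_{m\le n}\Big|\sum_{b<m}F_b\Big|\Big\|_2\le C\beta\sqrt n,
\]
where $C$ does not depend on $L$.
\end{proposition}

\begin{proof}
Write $F_b=\sum_{q\ge1}\bI_q(u_{b,q})$. For $q<d$, we have $u_{b,q}(0)=0$ by Lemma \ref{lem_a}. By Lemma \ref{lem_bessel} and \eqref{hyp1}, a sum of $N$ of the variables $\bI_q(u_{b,q})$ has $L^4$ norm at most $C\beta\sqrt N$. So \eqref{chain} disposes of these finitely many chaoses, and we may assume that $u_{b,q}=0$ for $q<d$.

Put $\Delta_b=\E[F_b\mid\F_{bL}]$. The variables $F_b-\Delta_b$ are martingale differences. By Doob's inequality, they contribute at most $2\beta\sqrt n$.

It remains to treat $\Delta_b=\sum_{q\ge d}\bI_q(\pi_{bL}^{\otimes q}u_{b,q})$. Fix $q\ge d$ and put $\mathfrak K=\fH^{\otimes(q-d)}$. Define
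\[
v_b=\big(\mathrm{Id}^{\otimes d}\otimes\pi_{bL}^{\otimes(q-d)}\big)u_{b,q}\in\fH_{I_b}^{\otimes d}\otimes\mathfrak K,\qquad P_b=\pi_{bL}^{\otimes d}\otimes\mathrm{Id}_{\mathfrak K}.
\]
By Lemma \ref{lem_three}-(ii), $\|v_b\|\le\vartheta^{q-d}\|u_{b,q}\|$. Since $P_{b+1}v_b=v_b$, we have
\[
\pi_{bL}^{\otimes q}u_{b,q}=P_bv_b=v_b-(P_{b+1}-P_b)v_b .
\]
Sums of the $v_b$ are controlled by Lemma \ref{lem_bessel}. The vectors $(P_{b+1}-P_b)v_b$ are orthogonal, because the projections $P_b$ increase. Hence, for a sum over $N$ values of $b$,
\[
\Big\|\sum_b\bI_q(\pi_{bL}^{\otimes q}u_{b,q})\Big\|_2\le C\vartheta^{q-d}\beta\sqrt N,
\]
with $C$ independent of $q$ and $L$. Choose $p>2$ with $\vartheta\sqrt{p-1}<1$. By \eqref{hyp1},
\[
\Big\|\sum_b\Delta_b\Big\|_p\le C\beta\sqrt N\sum_{q\ge d}(p-1)^{q/2}\vartheta^{q-d}\le C\beta\sqrt N .
\]
We conclude with \eqref{chain}.
\end{proof}

\subsection{Martingale approximation of local functionals}\label{SEC_32}
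Let $\cM$ be the vector space of sequences $X$ such that $\|X-S(\xi)\|_*=0$ for some $\xi\in L^2(\F_0)\ominus L^2(\F_{-1})$. For such $\xi$, Doob's inequality gives $\|\xi\|_2\le\|S(\xi)\|_*\le2\|\xi\|_2$. These $\xi$ form a complete space, so
\begin{equation}\label{closed}
\text{$\cM$ is closed for the seminorm $\|\cdot\|_*$.}
\end{equation}

\begin{proposition}\label{prop_mart}
If $F$ is a neutral function of $G_1,\dots,G_L$, then $S(F)\in\cM$.
\end{proposition}

\begin{proof}
{\it Step 1: reductions.}
Split $S_m(F)$ into $L$ residue classes and apply Proposition \ref{prop_max} to each. This gives $\|S(F)\|_*\le C\sqrt L\|F\|_2$. Every chaos component of $F$ is neutral. By \eqref{closed}, we may therefore assume that $F=\bI_q(u)$, where $q\ge1$, and $u(0)=0$ if $q<d$.

It suffices to find $\xi\in L^2(\F_0)\ominus L^2(\F_{-1})$ in the $q$-th chaos with
\begin{equation}\label{goal}
\|S_n(F-\xi)\|_2=o(\sqrt n).
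\end{equation}
Indeed, \eqref{hyp1} then gives the same estimate in $L^4$, and \eqref{chain} gives $\|S(F-\xi)\|_*=0$.

Since $\log\fm$ is integrable, Wold's decomposition gives $G_k=\sum_{j\ge0}b_j\epsilon_{k-j}$. Here the $\epsilon_k$ are independent standard Gaussian variables that generate the filtration $(\F_k)$. The function $h(\theta)=\sum_jb_je^{-ij\theta}$ satisfies $|h|^2=\fm$. With respect to $(\epsilon_k)$, the kernel of $F$ is
\[
g(\theta)=u(\theta)\,h(\theta_1)\cdots h(\theta_q)\in L^2(\T^q).
\]
For $s\in\T$, define $g[s]\in L^2(\T^{q-1})$ by
\[
g[s](\theta_1,\dots,\theta_{q-1})=g(\theta_1,\dots,\theta_{q-1},s-\theta_1-\dots-\theta_{q-1}).
\]

\smallskip\noi
{\it Step 2: $g[s]$ has an essential limit $g_0$ in $L^2(\T^{q-1})$ as $s\to0$.}
Suppose first that $q=1$. If $\al>1$, the limit is $0$ by \eqref{A}. If $\al<1$, it is again $0$, because $u(0)=0$. If $\al=1$, then $\log\fm$ has an absolutely convergent Fourier series by the Wiener-L\'evy theorem, so the outer function $h$ is continuous.

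Now let $q\ge2$. Consider a product $f=h_1\otimes\dots\otimes h_q$ and exponents $1\le r_i<\infty$ with $\sum_i1/r_i=q-1$. Young's inequality gives
\[
\sup_s\|f[s]\|^2=\sup_s\,\big(|h_1|^2*\dots*|h_q|^2\big)(s)\le\prod_i\|h_i\|_{L^{2r_i}}^2 .
\]
If the right side is finite, we can approximate each $h_i$ by trigonometric polynomials, so $s\mapsto f[s]$ is continuous. It remains to write $g$ as a finite sum of such products.

If $q\ge d$, expand $u$ into monomials and take all $r_i=q/(q-1)$. This is possible because $\fm\in L^{q/(q-1)}$.

If $q<d$, then $u(0)=0$, so $u=\sum_i(1-e^{i\theta_i})u_i$ with trigonometric polynomials $u_i$. Each resulting product has one bounded factor, since $(1-e^{i\theta})h(\theta)$ is bounded. Give the other $q-1$ factors an exponent $r>1$ so close to $1$ that $\fm\in L^r$ and $(q-1)(1-1/r)\le1$. The bounded factor takes the remaining exponent, which is finite.

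\smallskip\noi
{\it Step 3: the martingale.}
The map $k\mapsto(k_1-k_q,\dots,k_{q-1}-k_q)$ is a bijection from $\{k\in\Z^q:\max_ik_i=0\}$ onto $\Z^{q-1}$. Define
\[
g'(\theta)=\sum_{k:\,\max_ik_i=0}\widehat{g_0}(k_1-k_q,\dots,k_{q-1}-k_q)\,e^{ik\cdot\theta}\in L^2(\T^q).
\]
The Fourier coefficients of $g'[s]$ are those of $g_0$, multiplied by $e^{ik_qs}$. Hence $g'[s]\to g_0$ as $s\to0$.

Let $\xi$ be the multiple integral of $g'$ with respect to $(\epsilon_k)$. It is a series of Wick monomials whose largest index is $0$, so it lies in $L^2(\F_0)\ominus L^2(\F_{-1})$. With $K_n$ the Fej\'er kernel,
\[
\frac1n\|S_n(F-\xi)\|_2^2\le\frac{q!}{2\pi}\int_\T K_n(s)\,\|g[s]-g'[s]\|^2\,ds .
\]
The function $s\mapsto\|g[s]-g'[s]\|^2$ is integrable and tends to $0$ at $s=0$. So the right side tends to $0$. Replacing $\xi$ by its real part, we obtain \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{SEC_33}
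For a function $F$ of the coordinates in $I=(0,2^j]$, define its neutral part
\[
F^\circ=F-\sum_{q<d}2^{-j}a_q(F)\,\Theta_q(I).
\]
It is neutral because $a_q(H_r(G_k))=\ind_{\{q=r\}}$. Lemma \ref{lem_three}-(i),(iii) gives $\|F^\circ\|_2\le C\omega_j\|F\|_2$. Put $Q_j=Q(0,2^j)$ and $\Psi_j=\Psi(0,2^{j-1},2^j)$, and take the neutral parts of both relative to $(0,2^j]$. Then
\begin{equation}\label{rec}
Q_j^\circ=Q_{j-1}^\circ+Q_{j-1}^\circ\circ T^{2^{j-1}}+\Psi_j^\circ,\qquad\|\Psi_j^\circ\|_2\le C\omega_j\,\dl(2^j).
\end{equation}

\smallskip\noi
{\it Step 1: the coefficients.}
Let $\gamma_{q,j}=2^{-j}a_q(Q_j)$. By Lemma \ref{lem_three}-(i),
\[
|\gamma_{q,j}-\gamma_{q,j-1}|=2^{-j}|a_q(\Psi_j)|\le C2^{-j(1-q\al)/2}\eps_j .
\]
Since $q\al\le1$ for $q<d$, the limits $c_q$ exist. Subtracting $\sum_{q<d}c_q\Theta_q((m,n])$ from $Q(m,n)$ changes neither the defect nor the validity of \eqref{J}. So we may assume that all $c_q$ vanish, and we must show that $(Q(0,m))_m\in\cM$.

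Put $R_j=Q_j-Q_j^\circ=\sum_{q<d}\gamma_{q,j}\Theta_q((0,2^j])$. Since $\gamma_{q,j}\to0$, the last display and Lemma \ref{lem_three}-(iii) give
\[
r_j:=2^{-j/2}\|R_j\|_2\le C\omega_j\sum_{q<d}\sum_{i>j}2^{-(i-j)(1-q\al)/2}\eps_i .
\]
If $\al$ is not critical, then $q\al<1$ for all $q<d$, and $\sum_jr_j\le C\sum_i\eps_i$. If $\al$ is critical, then $\sum_jr_j\le C\sum_ii^{3/2}\eps_i$. In both cases, \eqref{D} implies
\begin{equation}\label{eta}
\eta_J:=\sum_{j\ge J}(\omega_j\eps_j+r_j)\xrightarrow{J\to\infty}0 .
\end{equation}

\smallskip\noi
{\it Step 2: dyadic decomposition.}
Fix $J$. Put $L=2^J$, $m_j=2^j\lfloor m2^{-j}\rfloor$ and
\[
U_m=\sum_{0\le b<m_J/L}Q_J^\circ\circ T^{bL}.
\]
The nonempty intervals $(m_{j+1},m_j]$, $j\ge J$, are dyadic and partition $(0,m_J]$. By telescoping,
\[
Q(0,m_J)=\sum_{j\ge J:\,m_j>m_{j+1}}\Big(Q_j^\circ\circ T^{m_{j+1}}+R_j\circ T^{m_{j+1}}+\Psi(0,m_{j+1},m_j)\Big).
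\]
Expand each $Q_j^\circ$ down to level $J$ by \eqref{rec}. Every dyadic interval of level $j\ge J$ contained in $(0,m]$ then occurs exactly once, and we get
\begin{align*}
Q(0,m_J)-U_m={}&\sum_{j>J}\ \sum_{0\le b<m_j/2^j}\Psi_j^\circ\circ T^{b2^j}\\
&+\sum_{j\ge J:\,m_j>m_{j+1}}\Big(R_j\circ T^{m_{j+1}}+\Psi(0,m_{j+1},m_j)\Big).
\end{align*}
We take the maximum over $m\le n$. Only levels with $2^j\le n$ occur.

In the first line, Proposition \ref{prop_max} and \eqref{rec} bound the contribution of level $j$ in $L^2$ by
\[
C(n2^{-j})^{1/2}\omega_j\dl(2^j)=C\sqrt n\,\omega_j\eps_j .
\]
In the second line, the pair $(m_{j+1},m_j)$ takes at most $n2^{-j}$ values, and $m_j-m_{j+1}=2^j$. So level $j$ contributes at most $\sqrt n\,(r_j+\eps_j)$. Finally, $m-m_J<L$, so \eqref{J} gives $\|(Q(0,m)-Q(0,m_J))_m\|_*=0$. Therefore
\begin{equation}\label{approx}
\|Q(0,\cdot)-U\|_*\le C\eta_J .
\end{equation}

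\smallskip\noi
{\it Step 3: averaging over the position of the grid.}
We have
\[
Q(0,m)\circ T-Q(0,m)=\big[Q(1,m+1)-Q(0,m+1)\big]+\big[Q(0,m+1)-Q(0,m)\big].
\]
By \eqref{J}, this sequence has seminorm zero. Hence \eqref{approx} also holds with $U\circ T^k$ in place of $U$, for each $k\geq 1$. Now $\sum_{k=1}^LU_m\circ T^k=S_{m_J}(Q_J^\circ)$, and this differs from $S_m(Q_J^\circ)$ by fewer than $L$ terms. Averaging over $k$ gives
\[
\big\|Q(0,\cdot)-S(Q_J^\circ/L)\big\|_*\le C\eta_J .
\]
By Proposition \ref{prop_mart}, $S(Q_J^\circ/L)\in\cM$. We let $J\to\infty$ and conclude with \eqref{eta} and \eqref{closed}. \hfill$\square$

\subsection{Proofs of Proposition \ref{prop_resp} and Corollaries \ref{cor_lim}, \ref{cor_inf}}\label{SEC_34}

\begin{proof}[Proof of Proposition \ref{prop_resp}]
Let $\Psi_j^t$ be the analogue of $\Psi_j$ for $Q^t$. Then
\[
2^{-J}\E[Q^t(0,2^J)]=\E[Q^t(0,1)]+\sum_{j=1}^J2^{-j}\E[\Psi_j^t].
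\]
All terms are smooth in $t$ by Lemma \ref{lem_a}. The $q$-th derivative of the $j$-th term is $q!\,2^{-j}a_q(\Psi_j^t)$. By Lemma \ref{lem_three}-(i), it is at most $C_q2^{-j(1-q\al/2)}\bar\dl(2^j)$ in absolute value, uniformly on $\cT$. This is summable if $q<d$. It is also summable if $\bar\dl$ is bounded and $q\al<2$. So we may differentiate term by term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_lim}]
The sequence $\mathbf G$ is ergodic. So the invariance principle for stationary ergodic martingale differences \cite[Theorem 18.3]{Bil99} gives $n^{-1/2}S_{\lfloor nt\rfloor}(\xi)\LRA\s W$. With \eqref{dec}, this proves (i).

In cases (ii) and (iii), the martingale and the error in \eqref{dec} are negligible. It remains to treat the sums of the polynomial $\sum_{q=r}^{d-1}c_qH_q$. Their finite-dimensional limits are given by \cite[Theorem $1'$]{BM83} and by \cite{DM79,Taq79}, respectively. By \eqref{hyp1}, a normalized increment over $N\le n$ steps has $L^4$ norm at most $C\sqrt{N/n}$. Tightness follows from \cite[Lemma 3.1]{NN20}.
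\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_inf}]
Put $F_0=F^{(0)}$ and $F_j=F^{(j)}-F^{(j-1)}$. Then $\beta_j=2^{j/2}\|F_j\|_2$ has the summability in \eqref{D}. Define
\[
Q(m,n)=\sum_{j\ge0}\ \sum_{k:\,[k-2^j,k+2^j]\subset(m,n]}F_j\circ T^k .
\]
If $\min(m-l,n-m)\le L$, then at most $\min(2^{j+1},L)$ terms of level $j$ occur in $\Psi(l,m,n)$. Hence $\eps_i\le2\sum_j2^{-|i-j|/2}\beta_j$, and \eqref{D} holds.

The terms of level $j$ in $S_m(F)-Q(0,m)$ have $k\le2^j$ or $k>m-2^j$. If $2^j\le n$, they lie in at most three dyadic intervals of length $2^j$. Their maximal sum over $m\le n$ then has $L^2$ norm at most $C(n2^{-j})^{1/2}2^j\|F_j\|_2$. If $2^j>n$, the norm is at most $n\|F_j\|_2$. Both bounds are at most $C\sqrt n\,\beta_j$, and the norm is $o(\sqrt n)$ for fixed $j$. By dominated convergence, $\|S(F)-Q(0,\cdot)\|_*=0$.

This also implies \eqref{J}, so Theorem \ref{thm_main} applies. Finally, $\sum_j|a_q(F_j)|<\infty$ for $q<d$ by Lemma \ref{lem_three}-(i). Hence $c_q=\sum_ja_q(F_j)$.
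\end{proof}

\begin{example}[\textsf{$\eps_j=O(1/j)$ does not suffice}]\label{ex_sharp}\rm
Let $\psi(x)=\log\log(x+3)$ and
\[
Q(m,n)=\sum_{m<k\le n}\psi\big(\min(k-m,n+1-k)\big)H_{d+1}(G_k).
\]
The spectral density of $H_{d+1}(G_k)$ is a multiple of $\fm^{*(d+1)}$, which is bounded above and away from $0$. So $\|\sum_kx_kH_{d+1}(G_k)\|_2^2\asymp\sum_kx_k^2$.

In a defect whose shorter side has length at most $L$, a site at distance $x$ from the cut has a coefficient in $[0,\psi(x+L)-\psi(x)]$. Therefore
\[
\dl(L)^2\le2C\sum_{x\ge1}\big(\psi(x+L)-\psi(x)\big)^2\le\frac{CL}{\log^2(L+1)},
\]
that is, $\eps_j=O(1/j)$. The jumps are bounded in $L^4$ by \eqref{hyp1}, so \eqref{J} holds. However, $Q(0,n)$ lies in the chaos of order $d+1$, and $\|Q(0,n)\|_2\asymp\sqrt n\log\log n$. Hence \eqref{dec} fails for every choice of $c_q$ and $\xi$.
\end{example}

\subsection{Proof of Theorem \ref{thm_mat}}\label{SEC_35}
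Fix a bounded open interval $\cT\ni0$. Constants may now also depend on $A$ and $\cT$. Since $\al\le1$, there is $\tau>0$ with $\fm\ge2\tau^2$. We may therefore write
\[
G_k=Z_k+\tau\zeta_k,
\]
where $Z$ is a stationary Gaussian sequence and the $\zeta_k$ are independent standard Gaussian variables, independent of $Z$. Given $Z$, the $G_k$ are independent. For $t\in\cT$, put
\[
\Pi(m,n)=A(G_n+t)\cdots A(G_{m+1}+t),\qquad\ell_i=\ell(A(G_i+t)).
\]
The cancellation between two matrices is $\chi(g,h)=\log(\|g\|\|h\|/\|gh\|)$. It satisfies $0\le\chi(g,h)\le2\min(\ell(g),\ell(h))$. The defect of $Q^t$ is $-\chi(\Pi(m,n),\Pi(l,m))$.

Let $\mathcal B_k=\{Z_1^2+\dots+Z_k^2>4k\}$. The covariance matrix of $(Z_1,\dots,Z_k)$ has norm at most $Ck^{1-\al}$. To see this, split the spectral integral at $|\theta|=1/k$ and use \eqref{A}. Gaussian concentration then gives
\begin{equation}\label{Bk}
\PP(\mathcal B_k)\le e^{-ck^\al}.
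\end{equation}

\begin{lemma}\label{lem_cancel}
There is $C_0>0$ such that, for all $t\in\cT$, all $n,k\ge1$ and every fixed $h\in GL_D(\R)$,
\[
\PP\Big(\chi(\Pi(0,n),h)>C_0+2\sum_{i=1}^k\ell_i\ \Big|\ Z\Big)\le Ce^{-ck}+\ind_{\mathcal B_k}.
\]
The same holds for $\chi(h,\Pi(-n,0))$, with the indices $0,-1,\dots,1-k$ in place of $1,\dots,k$.
\end{lemma}

\begin{proof}
The second claim follows from the first by transposition and time reversal. If $k\ge n$, the event is empty. So let $k<n$.

\smallskip\noi
{\it Step 1: contracting factors.}
Let $\mu$ be the image of $\cN(0,\tau^2/2)$ under $A$. It has the same support as the law of $A(G_0)$. For a matrix $s$, write
\[
s=\|s\|u_sv_s^{\top}+s',
\]
where $u_s,v_s$ are top singular unit vectors and $\|s'\|$ is the second singular value.

We use the following classical result, which needs no moment assumption \cite[Part A, Theorem III.3.1]{BL85}. Let $g_i$ be independent with law $\mu$. Almost surely, every limit point of $g_1\cdots g_r/\|g_1\cdots g_r\|$ has rank one and the same range. This random line lies in any given hyperplane with probability zero.

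The result also applies to the transposed matrices. By compactness of the sphere, there are therefore $\epsilon\in(0,1)$ and $r\ge1$ with the following property. If $s$ is a product of $r$ independent matrices with law $\mu$, then for all fixed nonzero matrices $g$ and $f$, each of the events
\begin{align*}
\mathcal L(g,s)&=\big\{|gu_s|\ge\epsilon\|g\|\ \text{ and }\ \|s'\|\le\tfrac12\epsilon^2\|s\|\big\},\\
\mathcal R(s,f)&=\big\{|f^{\top}v_s|\ge\epsilon\|f\|\big\}
\end{align*}
has probability at least $9/10$. On their intersection,
\begin{equation}\label{align}
\|gsf\|\ge\tfrac12\epsilon^2\|g\|\,\|s\|\,\|f\| .
\end{equation}

\smallskip\noi
{\it Step 2: marking.}
We may assume that $k\ge r$ and that $\mathcal B_k$ does not occur. Take $K=\lfloor k/r\rfloor$ disjoint blocks of length $r$ in $(0,k]$. On at least $K/2$ of them, $|Z_i|\le4\sqrt r$ at every site.

On such a block, the conditional law of $(G_i+t)_i$ dominates $p_0\,\cN(0,\tau^2/2)^{\otimes r}$, for some constant $p_0>0$. So we can mark these blocks independently with probability $p_0$, in such a way that the following holds. Given $Z$, the marks and the unmarked coordinates, the marked blocks are independent with law $\cN(0,\tau^2/2)^{\otimes r}$. The number $M$ of marks is at least $p_0K/4$, except with probability $e^{-cK}$.

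\smallskip\noi
{\it Step 3: counting.}
Condition as above. Then
\[
\Pi(0,n)h=w_Ms_Mw_{M-1}\cdots w_1s_1w_0,
\]
where the $w_i$ are fixed and the $s_i$ are independent copies of $s$. For each $i$, write this product as $g_is_if_i$. The matrix $f_i$ depends only on $s_1,\dots,s_{i-1}$, and $g_i$ depends only on $s_{i+1},\dots,s_M$.

Reveal the $s_i$ in increasing order. By Azuma's inequality, $\mathcal R(s_i,f_i)$ holds for more than $M/2$ indices, except with probability $e^{-cM}$. Reveal them in decreasing order, and the same is true of $\mathcal L(g_i,s_i)$. Hence, except with probability $2e^{-cM}$, both events hold for one index $i$.

For this index, $f_i=\Pi(0,l)h$ and $\Pi(0,n)=g_is_i\Pi(0,l)$ for some $l\le k$. By \eqref{align},
\[
\|\Pi(0,n)h\|\ge\frac{\epsilon^2}2\,\frac{\|\Pi(0,n)\|}{\|\Pi(0,l)\|}\,\frac{\|h\|}{\|\Pi(0,l)^{-1}\|}.
\]
This proves the lemma with $C_0=\log(2/\epsilon^2)$.
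\end{proof}

\noi
$\bullet$ {\bf The defect is bounded in $L^2$.}
Let $\chi=\chi(\Pi(0,n),\Pi(l,0))$ with $l<0<n$, and put $\tilde\ell_i=C_0+2\ell_i$. Let $\nu_+$ and $\nu_-$ be the least positive integers such that
\[
\chi\le\sum_{i=1}^{\nu_+}\tilde\ell_i\qquad\text{and}\qquad\chi\le\sum_{j=1}^{\nu_-}\tilde\ell_{1-j}.
\]
The two products are independent given $Z$. So Lemma \ref{lem_cancel} and \eqref{Bk} give $\PP(\nu_\pm>k)\le Ce^{-ck^\al}$.

Distinct coordinates of $\mathbf G$ have correlation at most $\varrho=1-\tau^2$ in absolute value. Choose $p>1$ with $p(1+\varrho)<2$. By \eqref{hyp2},
\[
\|\tilde\ell_i\tilde\ell_{1-j}\|_p\le\|\tilde\ell_0\|_{p(1+\varrho)}^2\le C,\qquad i,j\ge1 .
\]
The last bound is uniform in $t\in\cT$, by the Cameron-Martin formula and H\"older's inequality. Multiplying the two bounds on $\chi$, we obtain
\[
\E[\chi^2]\le\sum_{i,j\ge1}\|\tilde\ell_i\tilde\ell_{1-j}\|_p\;\PP(\nu_+\ge i,\ \nu_-\ge j)^{1-1/p}\le C .
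\]
Thus the defects of $Q^t$ are bounded in $L^2$, uniformly in $t\in\cT$. The two jumps in \eqref{J} are at most $\ell(A(G_m))$ and $\ell(A(G_1))$, so \eqref{J} holds. Since $\cT$ was arbitrary, Theorem \ref{thm_main} and Proposition \ref{prop_resp} give every assertion except $\s>0$.

\medskip\noi
$\bullet$ {\bf Non-degeneracy.}
Take $t=0$, and replace $A(x)$ by $\exp(-\sum_{q<d}c_qH_q(x))A(x)$. The hypotheses are preserved, because strong irreducibility and proximality depend only on the law of $A(G_0)$ modulo scalars. By \eqref{dec}, we now have $\s^2=\lim_n\frac1n\E[Q(0,n)^2]$.

Let $\Sigma_n$ be the set of products of $n$ elements of the support of $A(G_0)$, and let $\Gamma=\bigcup_n\Sigma_n$. We first claim that
\begin{equation}\label{osc}
\text{the oscillation of $\log\|\cdot\|$ on $\Sigma_n$ is not bounded in $n$.}
\end{equation}
Suppose that it is bounded. Taking powers, we see that all elements of $\Sigma_n$ have spectral radius $\varrho_0^n$, for one number $\varrho_0$. After rescaling, $\varrho_0=1$. The even powers of a proximal element of $\Gamma$ then converge to a rank-one matrix $uv^\top$. By continuity of the spectral radius, $|v^\top gu|=1$ for all $g\in\Gamma$.

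For each $g\in\Gamma$, the orbit $\Gamma u$ is therefore contained in $\ker(v^\top g-v^\top)\cup\ker(v^\top g+v^\top)$. By strong irreducibility, it is not contained in a finite union of proper subspaces. So $v^\top g=\pm v^\top$. Then the hyperplane $\ker v^\top$ is invariant under $\Gamma$, which is impossible because $D\ge2$. This proves \eqref{osc}.

Next, Lemma \ref{lem_cancel} and the conditional Cauchy-Schwarz inequality give, for all $n$ and all fixed $h$,
\[
\E[\chi(\Pi(0,n),h)\mid Z]\le Y:=\sum_{i\ge1}\E[\tilde\ell_i^2\mid Z]^{1/2}\big(Ce^{-ci}+\ind_{\mathcal B_{i-1}}\big)^{1/2},
\]
where $\mathcal B_0=\emptyset$. By \eqref{Bk}, $\E[Y]<\infty$. A symmetric bound holds for $\chi(h,\Pi(-n,0))$.

Let $I=(m,m+n_0]\subset(0,n]$, and write $G_I=(G_k)_{k\in I}$. Factor $\Pi(0,n)$ into the parts before, on and after $I$, and apply these two bounds. This gives
\begin{equation}\label{proj}
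\E[Q(0,n)\mid Z,G_I]=Q(m,m+n_0)+f_I(Z)-\mathrm{err}_I,\qquad0\le\mathrm{err}_I\le Y_I .
\end{equation}
Here $f_I(Z)$ and $Y_I$ depend only on $Z$, and $\E[Y_I]\le K_0$ for a constant $K_0>0$ independent of $m$, $n_0$ and $n$.

By \eqref{osc}, we can fix $n_0$ and two sets $U,U'\subset\R^{n_0}$ of positive Lebesgue measure such that
\[
\Phi_{n_0}(x)\ge\Phi_{n_0}(x')+2K_0+1\qquad\text{for all $x\in U$ and $x'\in U'$}.
\]
The event $\{Y_I\le2K_0\}$ has probability at least $1/2$. On this event, \eqref{proj} gives
\[
\Var\big(\E[Q(0,n)\mid Z,G_I]\,\big|\,Z\big)\ge\PP(G_I\in U\mid Z)\,\PP(G_I\in U'\mid Z).
\]
The right side is a positive random variable whose law does not depend on $m$. So the expectation of the left side is at least some $c>0$, independent of $m$ and $n$.

Finally, take $\lfloor n/n_0\rfloor$ disjoint such intervals $I$. Given $Z$, the vectors $G_I$ are independent, so the centered projections $\E[Q(0,n)\mid Z,G_I]-\E[Q(0,n)\mid Z]$ are orthogonal. Therefore
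\[
\E[Q(0,n)^2]\ge\E\big[\Var(Q(0,n)\mid Z)\big]\ge c\lfloor n/n_0\rfloor .
\]
Hence $\s>0$, and Theorem \ref{thm_mat} is proved. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Arc94} M.A. Arcones, {\it Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors}, Ann. Probab. 22 (1994).

\bibitem{BH26} S. Ben Hariz, {\it A functional Breuer-Major theorem under finite variance, with application to the $R/S$ test for long memory}, arXiv:2611.26793.

\bibitem{BQ16} Y. Benoist, J.-F. Quint, {\it Central limit theorem for linear groups}, Ann. Probab. 44 (2016).

\bibitem{Bil99} P. Billingsley, {\it Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{BL85} P. Bougerol, J. Lacroix, {\it Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem{BM83} P. Breuer, P. Major, {\it Central limit theorems for non-linear functionals of Gaussian fields}, J. Multivariate Anal. 13 (1983).

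\bibitem{CS89} D. Chambers, E. Slud, {\it Central limit theorems for nonlinear functionals of stationary Gaussian processes}, Probab. Theory Related Fields 80 (1989).

\bibitem{DM79} R.L. Dobrushin, P. Major, {\it Non-central limit theorems for non-linear functionals of Gaussian fields}, Z. Wahrsch. Verw. Gebiete 50 (1979).

\bibitem{Gor69} M.I. Gordin, {\it The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969).

\bibitem{Gou22} S. Gou\"ezel, {\it Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022).

\bibitem{Hey75} C.C. Heyde, {\it On the central limit theorem and iterated logarithm law for stationary processes}, Bull. Austral. Math. Soc. 12 (1975).

\bibitem{HH97} H.-C. Ho, T. Hsing, {\it Limit theorems for functionals of moving averages}, Ann. Probab. 25 (1997).

\bibitem{HMW73} R. Hunt, B. Muckenhoupt, R. Wheeden, {\it Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973).

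\bibitem{LP82} \'E. Le Page, {\it Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, Lecture Notes in Math. 928, Springer, 1982.

\bibitem{MPZ26} P. Mansanarez, G. Poly, G. Zheng, {\it Breuer-Major-Donsker invariance principle}, arXiv:2607.11469.

\bibitem{MS20} P. Mathieu, A. Sisto, {\it Deviation inequalities for random walks}, Duke Math. J. 169 (2020).

\bibitem{MW00} M. Maxwell, M. Woodroofe, {\it Central limit theorems for additive functionals of Markov chains}, Ann. Probab. 28 (2000).

\bibitem{MM25} M. McAuley, S. Muirhead, {\it Limit theorems for the number of sign and level-set clusters of the Gaussian free field}, preprint, 2025.

\bibitem{MZ26} D. Milesis, G. Zheng, {\it $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer-Major-Donsker principles}, arXiv:2610.09404.

\bibitem{Muc72} B. Muckenhoupt, {\it Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972).

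\bibitem{NN20} I. Nourdin, D. Nualart, {\it The functional Breuer-Major theorem}, Probab. Theory Related Fields 176 (2020).

\bibitem{NP12} I. Nourdin, G. Peccati, {\it Normal approximations with Malliavin calculus}, Cambridge University Press, 2012.

\bibitem{Pen24} A. P\'eneau, {\it Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2408.11474.

\bibitem{Pen26} A. P\'eneau, {\it Convergence to stable laws for products of random matrices}, arXiv:2601.04863.

\bibitem{Taq79} M.S. Taqqu, {\it Convergence of integrated processes of arbitrary Hermite rank}, Z. Wahrsch. Verw. Gebiete 50 (1979).

\end{thebibliography}

\end{document}
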